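\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=red]{hyperref}
\usepackage[capitalise,nameinlink]{cleveref}

\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\cE{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator\I{\mathsf{I}}
\DeclareMathOperator\s{\mathsf{s}}
\DeclareMathOperator\R{\mathsf{R}}
\DeclareMathOperator\N{\mathsf{N}}
\DeclareMathOperator\degen{\mathsf{degen}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{A Short Proof of the Unified Lower Bound \\ on Noisy Query Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the noisy query model, an algorithm computes a Boolean function $f$ from adaptive queries to the input bits, and every answer is wrong independently with probability $p\in(0,1/2)$. Gu, Li and Xu [2026] bounded the noisy query complexity $\N_p(f)$ from below in terms of the degrees in a subgraph of the sensitivity graph of $f$. They deduced that $\N_p(f)=\Omega(\I(f)\log \I(f))$, where $\I(f)$ is the total influence. Their proof passes to an auxiliary three-phase problem and follows the posterior distribution of the input through the phases.

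We prove their general theorem in about a page, with explicit constants. One application of the Cauchy--Schwarz inequality shows that if an input has $k$ sensitive neighbors, then on a typical one of these neighbors the algorithm queries the flipped bit $\Omega(\log k)$ times. The theorem follows by summing over inputs.
\end{abstract}

\section{Introduction} \label{sec:intro}

The noisy query model of \citet{feige1994} measures the cost of computing from unreliable observations. An algorithm is to evaluate $f:\{0,1\}^n\to\{0,1\}$ at an unknown input $x$. It may ask for any bit $x_i$, adaptively and as often as it likes, and each answer is flipped independently with probability $p\in(0,1/2)$. Among the randomized algorithms that err with probability at most $1/3$ on every input, the least worst-case expected number of queries is denoted by $\N_p(f)$.

For constant $p$, this quantity lies between $\Omega(\R(f))$ and $O(\R(f)\log(1+\R(f)))$, where $\R(f)$ is the usual randomized query complexity. The question is when the logarithm must be paid. It must be paid for parity and majority, but not for OR \citep{feige1994}. Nonadaptive algorithms always need $\Omega(\s(f)\log \s(f))$ queries, where $\s(f)$ is the sensitivity \citep{reischuk1991,gacs1994}, and OR shows that adaptive algorithms can do better. \citet{gu2025} asked whether the adaptive bound becomes true when sensitivity is replaced by its average, the total influence $\I(f)$. They proved this for $\I(f)=\Omega(n)$, and later in general.

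\begin{theorem}[\citealp{gu2026}] \label{thm:influence}
For each $p\in(0,1/2)$ there is $c>0$ such that all Boolean functions $f$ satisfy $\N_p(f)\ge c\,\I(f)\log\I(f)$.
\end{theorem}

In this paper we give a short, self-contained proof of this result and of the more general theorem behind it.

\subsection{Main Technical Theorem and Earlier Proofs}

The \emph{sensitivity graph} $H_f$ has vertex set $\{0,1\}^n$, and joins two inputs if they are at Hamming distance one and have different values under $f$. Its average degree is $\I(f)$. The main technical theorem of \citet{gu2026} is the following.

\begin{theorem}[\citealp{gu2026}] \label{thm:main}
Fix $p\in(0,1/2)$ and $\gamma\in(0,1]$. Suppose that $G$ is an induced subgraph of $H_f$ with at least one edge and with minimum degree $d_1$. Give each vertex $x$ of $G$ the probability $\mu(x)=\deg_G(x)/(2|E(G)|)$. If $d_2\ge d_1$ and $\mu(\{x:\deg_G(x)\ge d_2\})\ge\gamma$, then
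\[
\N_p(f)\ge c\, d_2\log(1+d_1),
\]
where $c>0$ depends only on $p$ and $\gamma$.
\end{theorem}

We obtain it from an inequality that involves only average degrees. Put $\rho=(1-p)/p>1$. For $X,Y\subseteq\{0,1\}^n$, let $e(X,Y)$ count the ordered pairs $(x,y)\in X\times Y$ that are adjacent in $H_f$.

\begin{theorem} \label{thm:two-sets}
For every $p\in(0,1/2)$, every Boolean function $f$, and all nonempty, possibly overlapping, sets $X,Y\subseteq\{0,1\}^n$,
\[
\N_p(f)\ \ge\ \frac1{20}\cdot\frac{e(X,Y)}{|X|}\cdot\log_\rho\left(1+\frac{e(X,Y)}{8|Y|}\right).
\]
\end{theorem}

This gives \Cref{thm:main} with $c=\gamma/(160\log\rho)$, and it allows $d_1$ to be replaced by the average degree of $G$.

The only earlier proof of \Cref{thm:main} that we know is the original one. It uses the three-phase method of \citet{gu2025}, which refines the two-phase method of \citet{feige1994}. The algorithm is first converted into one that makes nonadaptive noisy queries, then receives some bits for free, and finally makes exact queries. The free bits are chosen so that the posterior distribution has a convenient form. Concentration bounds, a balance lemma for weighted degrees, and optional stopping then show that the posterior leaves $f(x)$ uncertain. Our proof needs none of these steps. It also needs no error reduction and no separate argument for small $d_1$. What it keeps from that method is the distinction between bits queried more than logarithmically many times and the other bits.

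The tools we use are standard. Comparing one input with all of its sensitive neighbors is the basis of the nonadaptive bounds of \citet{reischuk1991} and \citet{gacs1994}. Bounding the second moment of a mixture of likelihood ratios is a classical method in hypothesis testing (see \citealp{addario2010}), and \citet{zhu2023} use a $\chi^2$ calculation for nonadaptive noisy OR. The identity that handles adaptivity for us is the query analogue of the cut-and-paste property of communication protocols \citep{baryossef2004}. The two-set form of \Cref{thm:two-sets} resembles the adversary bound of \citet{ambainis2002}. For particular functions, adaptive lower bounds that avoid the phase method were given by \citet{evans1998} and by \citet{bendavid2020}. The latter authors also use the fact that a few queries to a bit allow only a small likelihood ratio, and their proof for majority compares three input distributions, as ours does. Our contribution is the local inequality in \Cref{lem:star} and the observation that summing it gives the whole theorem.

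\section{Preliminaries} \label{sec:prelim}

Logarithms without a subscript are natural, and $0\log 0=0$. For $y\in\{0,1\}^n$, we write $y^i$ for $y$ with bit $i$ flipped, and $y^{ij}$ for $y$ with two distinct bits $i$ and $j$ flipped. Coordinate $i$ is \emph{sensitive} at $y$ if $f(y^i)\ne f(y)$.

We use the inequalities of Markov, Cauchy--Schwarz and Jensen. We also use the following consequence of the concavity of the logarithm:
\begin{equation} \label{eqn:concave}
\log_\rho(1+\theta u)\ge\theta\log_\rho(1+u)\qquad(0\le\theta\le1,\ u\ge0).
\end{equation}

\section{Technical Overview} \label{sec:overview}

Consider an input $y$ with $k$ sensitive coordinates. We cannot hope to show that the algorithm makes $\Omega(k\log k)$ queries on $y$, since this fails for OR at $y=0^n$. We charge the cost to the neighbors of $y$ instead. In the case of OR, our claim is that an algorithm whose input has a single $1$, in a random position, must query that $1$ about $\log n$ times.

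To see why, consider the likelihood ratio of $y^i$ against $y$. A query to bit $i$ multiplies it by at most $\rho$, so a small multiple of $\log k$ queries leaves it well below $k$. The ratios for different $i$ are uncorrelated, even for adaptive algorithms. Hence, if the flipped bit is queried that rarely, the average of the $k$ ratios has small variance. The algorithm then cannot tell $y$ from a random sensitive neighbor of $y$.

These charges add up without overlap, because the directed edge from $y$ to $x=y^i$ is charged only for the queries to bit $i$ on input $x$. Each edge at $x$ contributes about $\log d_1$ queries on average, and $x$ has $d_2$ edges. This accounts for the bound $d_2\log d_1$.

\section{Proof of the Main Technical Theorem} \label{sec:proof}

Fix a randomized algorithm that, on every input, computes $f$ with error probability at most $1/3$ and makes at most $Q<\infty$ queries in expectation. Write $\bP_x$ and $\bE_x$ for probability and expectation on input $x$. Let $T_i$ be the number of queries made to bit $i$.

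\subsection{Likelihood Ratios}

The algorithm halts almost surely. Its \emph{transcript} $\tau$ lists the queries $i_1,\dots,i_m$, the answers $b_1,\dots,b_m$, and the output. Since the noise is independent of the algorithm's coins,
\begin{equation} \label{eqn:product}
\bP_x(\tau)=\pi(\tau)\prod_{r=1}^m
\begin{cases}1-p&\text{if } b_r=x_{i_r},\\ p&\text{if } b_r\ne x_{i_r}.\end{cases}
\end{equation}
Here $\pi(\tau)$ is the probability, over the coins, that the algorithm makes the listed queries and gives the listed output when it is fed the listed answers. It does not depend on $x$. We discard the transcripts with $\pi(\tau)=0$.

Fix an input $y$ and let $L_i(\tau)=\bP_{y^i}(\tau)/\bP_y(\tau)$. Flipping bit $i$ changes only the $T_i$ factors of \eqref{eqn:product} with $i_r=i$, and multiplies each of them by $\rho$ or $1/\rho$. So $L_i\le\rho^{T_i}$. Flipping two different bits changes disjoint sets of factors, so $L_i(\tau)L_j(\tau)=\bP_{y^{ij}}(\tau)/\bP_y(\tau)$. As $\bP_{y^i}$ and $\bP_{y^{ij}}$ are probability distributions, we have
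\begin{equation} \label{eqn:ratios}
L_i\le\rho^{T_i},\qquad \bE_y[L_i]=1,\qquad \bE_y[L_iL_j]=1\quad(i\ne j).
\end{equation}

\subsection{Star Lemma}

\begin{lemma}[Star Lemma] \label{lem:star}
If $S$ is a set of $k$ coordinates that are sensitive at $y$, then
\[
\sum_{i\in S}\bE_{y^i}[T_i]\ \ge\ \frac{k}{20}\log_\rho\left(1+\frac k8\right).
\]
\end{lemma}

\begin{proof}
We may assume $k\ge1$. Put $t=\log_\rho(1+k/8)>0$ and $W=\sum_{i\in S}L_i\one_{\{T_i\le t\}}$. By \eqref{eqn:ratios},
\[
\bE_y[W^2]\le\sum_{\substack{i,j\in S\\ i\ne j}}\bE_y[L_iL_j]+\rho^t\sum_{i\in S}\bE_y[L_i]
=k(k-1)+k\left(1+\frac k8\right)=\frac98k^2.
\]
Let $\cE$ be the event that the output differs from $f(y)$. Then $\bP_y(\cE)\le1/3$, so Cauchy--Schwarz gives
\[
\bE_y[W\one_\cE]\le\sqrt{\bE_y[W^2]\,\bP_y(\cE)}\le k\sqrt{3/8}.
\]
On the other hand, $\bP_{y^i}(\cE)\ge2/3$ for each $i\in S$. By the definition of $L_i$ and Markov's inequality,
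\[
\bE_y[W\one_\cE]=\sum_{i\in S}\bP_{y^i}\bigl(\cE\cap\{T_i\le t\}\bigr)\ge\frac{2k}3-\frac1t\sum_{i\in S}\bE_{y^i}[T_i].
\]
Comparing the two bounds proves the lemma, because $2/3-\sqrt{3/8}>1/20$.
\end{proof}

\subsection{Summing over Stars}

\begin{proof}[Proof of \Cref{thm:two-sets}]
For $y\in Y$, let $S_y$ be the set of coordinates $i$ that are sensitive at $y$ and satisfy $y^i\in X$. Then $\sum_{y\in Y}|S_y|=e(X,Y)$. The function $\varphi(u)=\frac u{20}\log_\rho(1+u/8)$ is convex on $[0,\infty)$, and the map $(y,i)\mapsto(y^i,i)$ is injective. By \Cref{lem:star} and Jensen's inequality,
\[
|X|\,Q\ \ge\ \sum_{x\in X}\sum_{i=1}^n\bE_x[T_i]
\ \ge\ \sum_{y\in Y}\sum_{i\in S_y}\bE_{y^i}[T_i]
\ \ge\ \sum_{y\in Y}\varphi(|S_y|)
\ \ge\ |Y|\,\varphi\left(\frac{e(X,Y)}{|Y|}\right).
\]
Dividing by $|X|$ gives the stated bound on $Q$, and hence on $\N_p(f)$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:main}]
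Take $Y=V(G)$ and $X=\{x\in V(G):\deg_G(x)\ge d_2\}$, which is nonempty since $\mu(X)\ge\gamma$. Then
\[
e(X,Y)=\sum_{x\in X}\deg_G(x)\ge d_2|X|
\qquad\text{and}\qquad
e(X,Y)=2|E(G)|\,\mu(X)\ge\gamma d_1|Y|.
\]
By \Cref{thm:two-sets} and \eqref{eqn:concave},
\[
\N_p(f)\ge\frac{d_2}{20}\log_\rho\left(1+\frac{\gamma d_1}8\right)\ge\frac{\gamma}{160\log\rho}\,d_2\log(1+d_1). \qedhere
\]
\end{proof}

\section{Applications} \label{sec:app}

We finish by deriving the other general bounds of \citet{gu2026}, starting with total influence.

\begin{proof}[Proof of \Cref{thm:influence}]
For $X=Y=\{0,1\}^n$, both ratios in \Cref{thm:two-sets} equal $\I(f)$. Together with \eqref{eqn:concave}, this gives $\N_p(f)\ge\frac1{160}\I(f)\log_\rho(1+\I(f))$.
\end{proof}

The degeneracy $\degen(f)$ is the largest minimum degree of an induced subgraph of $H_f$. Taking $X=Y$ to be the vertex set of such a subgraph gives, in the same way,
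\[
\N_p(f)\ge\frac1{160}\degen(f)\log_\rho(1+\degen(f)),
\]
which implies Theorem~3 of \citet{gu2026}.

\subsection{Bounds for Specific Functions}

\citet[Section~5]{gu2026} treat biased random functions, subsequence counting, graph connectivity and $s$-$t$ connectivity through a lemma on subgraphs with many vertices of high degree. That lemma assumes an upper bound on the number of edges, and its proof prunes the graph to raise the minimum degree. With \Cref{thm:two-sets}, neither the assumption nor the pruning is needed.

\begin{corollary}
Fix $p\in(0,1/2)$, $\lambda\in[0,1)$ and $\gamma_1,\gamma_2>0$. If a nonempty subgraph $G$ of $H_f$ has at least $\gamma_1n^{-\lambda}|V(G)|$ vertices of degree at least $\gamma_2n$, then $\N_p(f)=\Omega(n\log n)$.
\end{corollary}

\begin{proof}
Let $X$ be the set of these vertices and let $Y=V(G)$. Then $e(X,Y)\ge\gamma_2n|X|\ge\gamma_1\gamma_2n^{1-\lambda}|Y|$, and \Cref{thm:two-sets} applies.
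\end{proof}

The remaining application in that paper is the bound of \citet{feige1994} for symmetric functions, which include thresholds.

\begin{corollary}
If a symmetric function $f$ takes different values on Hamming weights $k-1$ and $k$, then $\N_p(f)\ge\frac{n}{320}\log_\rho(1+\min\{k,n-k+1\})$.
\end{corollary}

\begin{proof}
In the subgraph of $H_f$ induced by these two layers, the lower layer has all degrees equal to $n-k+1$ and the upper layer has all degrees equal to $k$. Let $X$ be a layer whose degree is at least $n/2$ and is the larger of the two, and let $Y$ be the other layer. Now apply \Cref{thm:two-sets} and \eqref{eqn:concave}.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Addario-Berry et~al.(2010)]{addario2010}
L.~Addario-Berry, N.~Broutin, L.~Devroye and G.~Lugosi.
On combinatorial testing problems.
\emph{Annals of Statistics}, 38(5):3063--3092, 2010.

\bibitem[Ambainis(2002)]{ambainis2002}
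A.~Ambainis.
Quantum lower bounds by quantum arguments.
\emph{Journal of Computer and System Sciences}, 64(4):750--767, 2002.

\bibitem[Bar-Yossef et~al.(2004)]{baryossef2004}
Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar and D.~Sivakumar.
An information statistics approach to data stream and communication complexity.
\emph{Journal of Computer and System Sciences}, 68(4):702--732, 2004.

\bibitem[Ben-David et~al.(2020)]{bendavid2020}
S.~Ben-David, M.~G\"o\"os, R.~Kothari and T.~Watson.
When is amplification necessary for composition in randomized query complexity?
In \emph{APPROX/RANDOM}, 2020. arXiv:2006.10957.

\bibitem[Evans and Pippenger(1998)]{evans1998}
W.~Evans and N.~Pippenger.
Average-case lower bounds for noisy Boolean decision trees.
\emph{SIAM Journal on Computing}, 28(2):433--446, 1998.

\bibitem[Feige et~al.(1994)]{feige1994}
U.~Feige, P.~Raghavan, D.~Peleg and E.~Upfal.
Computing with noisy information.
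\emph{SIAM Journal on Computing}, 23(5):1001--1018, 1994.

\bibitem[G\'acs and G\'al(1994)]{gacs1994}
P.~G\'acs and A.~G\'al.
Lower bounds for the complexity of reliable Boolean circuits with noisy gates.
\emph{IEEE Transactions on Information Theory}, 40(2):579--583, 1994.

\bibitem[Gu et~al.(2025)]{gu2025}
Y.~Gu, X.~Li and Y.~Xu.
Tight bounds for noisy computation of high-influence functions, connectivity, and threshold.
In \emph{COLT}, 2025. arXiv:2502.04632.

\bibitem[Gu et~al.(2026)]{gu2026}
Y.~Gu, X.~Li and Y.~Xu.
A unified lower bound on the noisy query complexity of Boolean functions.
arXiv:2606.11448, 2026.

\bibitem[Reischuk and Schmeltz(1991)]{reischuk1991}
R.~Reischuk and B.~Schmeltz.
Reliable computation with noisy circuits and decision trees: a general $n\log n$ lower bound.
In \emph{FOCS}, 1991.

\bibitem[Zhu et~al.(2023)]{zhu2023}
B.~Zhu, Z.~Wang, N.~Ghaddar, J.~Jiao and L.~Wang.
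On the optimal bounds for noisy computing.
arXiv:2306.11951, 2023.

\end{thebibliography}

\end{document}
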